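\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\dom}{\operatorname{dom}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Degree growth of free noncommutative functions]{Degree Growth, Polynomiality, and Rationality of Free Noncommutative Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this paper is to determine how fast the degrees of a free noncommutative (nc) function must grow with the matrix size $n$ if the function is not a nc polynomial, or not a nc rational function. In both cases the critical order of growth is $n\log n$.

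NC functions go back to J.~L.~Taylor \cite{T}, and their theory was developed systematically by Kaliuzhnyi-Verbovetskyi and Vinnikov \cite{KVV}. The central results of \cite{KVV} deduce a noncommutative formula from commutative information about each matrix size. The analytic one says that a locally bounded nc function is analytic \cite[Theorem 7.4]{KVV}. The algebraic one concerns a nc function that is a polynomial of degree $L_n$ in the entries of $n\times n$ matrices: if the sequence $L_n$ is bounded, then the function is a nc polynomial \cite[Theorem 6.1]{KVV}. Some restriction on $L_n$ is needed, since there is a counterexample with $L_n=O(n^2)$ \cite[Example 6.3]{KVV}.

We strengthen the algebraic theorem in two directions. Boundedness of the degrees is replaced by $L_n=o(n\log n)$, which is the best possible order, and polynomials are replaced by rational functions. The result is a characterization of the free skew field within nc function theory.

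\subsection{Locally rational nc functions: definitions and examples}\label{subsec:def}

Throughout, $\K$ is an infinite field of any characteristic and $d\ge2$. We write $\G_d$ for the free monoid on letters $g_1,\ldots,g_d$, $|w|$ for the length of $w\in\G_d$, and $x^w$ for the corresponding monomial in noncommuting indeterminates $x_1,\ldots,x_d$.

For a vector space $\cN$ put $\cN_\nc=\coprod_{n\ge1}\cN^{n\times n}$, so that $(\K^d)_\nc$ consists of the $d$-tuples of square matrices of equal size. A \emph{nc set} is a subset $\Omega=\coprod\Omega_n$ of $(\K^d)_\nc$ that is closed under direct sums. A \emph{nc function} $f\colon\Omega\to\cN_\nc$ is a size-preserving mapping such that $XS=SY$ implies $f(X)S=Sf(Y)$ for $X,Y\in\Omega$ and rectangular matrices $S$ over $\K$. Equivalently, $f$ respects direct sums and similarities \cite[Proposition 2.1]{KVV}.

We call $\Omega$ \emph{open} if all $\Omega_n$ are Zariski open, or if $\K=\mathbb R$ or $\mathbb C$ and all $\Omega_n$ are open in the Euclidean topology. Some $\Omega_n$ may be empty. A nonempty $\Omega_n$ is Zariski dense, and it contains infinitely many points of every line that meets it.

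A nc function $f\colon\Omega\to\K_\nc$ on an open nc set is called \emph{locally rational} if on each nonempty $\Omega_n$
\[
f(X)=P_n(X)/q_n(X),
\]
where $P_n$ is a matrix of polynomials in the $dn^2$ entries of $X$, and $q_n$ is a scalar polynomial in these entries with no zeros on $\Omega_n$. We take the fraction in lowest terms and define $L_n=L_n(f)$ as the largest of the total degrees of $q_n$ and of the entries of $P_n$. If $\Omega_n=\emptyset$, we put $L_n=0$. The vector space of locally rational nc functions on $\Omega$ is denoted by $\cR(\Omega)$. As in \cite{KVV}, a nc function $f\colon(\K^d)_\nc\to\cN_\nc$ is \emph{locally polynomial} if for each $n$ it is a polynomial in the matrix entries; its degree is again denoted by $L_n$.

A \emph{nc rational expression} $r$ is built from scalars and $x_1,\ldots,x_d$ by sums, products, and inverses. Its domain $\dom r$, where all the required inverses exist, is a Zariski open nc set and is assumed to be nonempty. Two expressions are equivalent if they agree on their common domain. The equivalence classes are the \emph{nc rational functions}, and they form a skew field, the free skew field \cite{Am,KVV12}. We say that $f\in\cR(\Omega)$ \emph{is a nc rational function} if there is a class $\mathfrak r$ such that $f=r$ on $\Omega\cap\dom r$ for every $r\in\mathfrak r$. Notice that a nonempty open nc set and finitely many nonempty Zariski open nc sets always have a common point: pass to a matrix size at which none of them is empty.

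Here are two ways in which a locally rational nc function can fail to be a nc rational function. The first is an infinite sum of polynomial identities for matrices of increasing sizes (Example~\ref{ex:sharp}). The second is the series $\sum_{k\ge0}X_1^kX_2X_1^k$ on the complex nc set $\{\|X_1\|<1\}$, which solves the linear system $f-X_1fX_1=X_2$ (Example~\ref{ex:stein}).

\subsection{The main results}\label{subsec:results}

\subsubsection{} A locally rational nc function on a nonempty open nc set is a nc rational function if and only if $L_n=O(n)$, if and only if $L_n=o(n\log n)$ (Theorem~\ref{thm:rat}). The domain is not required to contain a scalar point.

\subsubsection{} A locally polynomial nc function with
\[
\limsup_{n\to\infty}\frac{L_n}{n\log_dn}<1
\]
is a nc polynomial (Theorem~\ref{thm:poly}). On the other hand, there is a locally polynomial nc function with $L_n\le(2+o(1))\,n\log_dn$ that is not even a nc rational function (Example~\ref{ex:sharp} and Remark~\ref{rem:sharp}).

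\subsubsection{} Both results rest on an estimate for polynomial identities. Let $\mu_d(n)$ be the least degree of a nonzero nc polynomial in $d$ variables that vanishes on $(\K^{n\times n})^d$. With an unlimited number of variables the least degree is $2n$, by the Amitsur--Levitzki theorem \cite{AL}. For fixed $d$ we prove (Theorem~\ref{thm:pi}) that
\[
(1-o(1))\,n\log_dn\le\mu_d(n)\le(2+o(1))\,n\log_dn .
\]
The upper bound is an easy consequence of \cite{AL}; the contribution here is the lower bound. We do not determine the exact constant.

\subsection{An overview}

In Section~\ref{sec:pi} we estimate $\mu_d(n)$. We fold a word of length $k$ into a walk on about $k/\log_dk$ vertices, in such a way that any other walk through the same edges spells a lexicographically larger word (Proposition~\ref{prop:graph}). In Section~\ref{sec:poly} we deduce the polynomiality theorem and a Liouville theorem (Corollary~\ref{cor:liouville}).

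Section~\ref{sec:rat} treats rationality. Matrices of size $n$ detect all Taylor coefficients of order less than $\mu_d(n)$, whereas a rational mapping of low degree has far less freedom. This mismatch forces a Hankel matrix to have finite rank (Proposition~\ref{prop:hankel}), and from finite rank we recover a nc rational expression. The comparison with earlier work, and the sources of the ideas that we use, are collected in a final section.

\section{Polynomial identities in $d$ variables}\label{sec:pi}

Since $p(X\oplus0)=p(X)\oplus p(0)$ for a nc polynomial $p$, an identity for one matrix size is an identity for all smaller sizes. Thus $\mu_d(n)$ is nondecreasing in $n$.

\begin{thm}\label{thm:pi}
Let $k,\ell,n\in\mathbb N$ satisfy
\begin{equation}\label{eq:size}
n\ge\frac k\ell+\frac{2k}{\ell^2}+50\,\ell^6d^\ell .
\end{equation}
Then no nc polynomial of degree $k$ in $d$ variables vanishes on $(\K^{n\times n})^d$. Moreover, for all sufficiently large $n$,
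\begin{equation}\label{eq:mu}
n\,(\log_dn-7\log_d\log_dn-53)\le\mu_d(n)\le2n\lceil\log_d2n\rceil .
\end{equation}
\end{thm}

The proof is given in Section~\ref{subsec:pi-proof}. Until then we fix $\ell\in\mathbb N$ and put
\[
R=\ell^3+2\ell .
\]

\subsection{A weight function on infinite words}

We order the letters by $g_1<\cdots<g_d$. Finite words of equal length, as well as right-infinite words, are ordered lexicographically. A word $u_1\cdots u_j$ has \emph{period} $\pi\in\mathbb N$ if $u_i=u_{i+\pi}$ for $1\le i\le j-\pi$.

Let $\cP$ be the set of nonempty words of length at most $R$ that have a period $\pi\le\ell$. A nonempty factor of a word in $\cP$ belongs to $\cP$, and $\cP$ contains at most $d+\cdots+d^\ell\le2d^\ell$ words of each length. For $u\in\cP$ and an infinite word $\xi$, let $\chi_u(\xi)$ be $0$, $1$, or $2$ according as the prefix of $\xi$ of length $|u|$ is smaller than, equal to, or larger than $u$. Define
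\[
\varphi(\xi)=\sum_{u\in\cP}2\,(R+1-|u|)\,\chi_u(\xi).
\]
This integer depends only on the first $R$ letters of $\xi$, and
\begin{equation}\label{eq:range}
0\le\varphi(\xi)\le4d^\ell R(R+1)\le48\,\ell^6d^\ell .
\end{equation}

\begin{lem}\label{lem:phi}
Let $\xi,\xi'$ be infinite words and let $g$ be a letter.
\begin{enumerate}
\item If $\varphi(\xi)<\varphi(\xi')$, then $\xi<\xi'$.
\item If $\varphi(g\xi)<\varphi(g\xi')$, then $\varphi(\xi')-\varphi(\xi)\ge\varphi(g\xi')-\varphi(g\xi)+2$.
\item Suppose that $\xi'$ is obtained by deleting the first $\pi$ letters of $\xi$, where $1\le\pi\le\ell$, and that $\varphi(\xi)=\varphi(\xi')$. Then the prefix of $\xi$ of length $R$ belongs to $\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each $\chi_u$ is nondecreasing, hence so is $\varphi$.

(2) By (1), $\xi<\xi'$, so the integers $\gamma_u=\chi_u(\xi')-\chi_u(\xi)$ are nonnegative. For $u'\in\cP$, the difference $\chi_{u'}(g\xi')-\chi_{u'}(g\xi)$ vanishes unless $u'=gu$ with $u$ nonempty. In that case $u\in\cP$ and the difference equals $\gamma_u$. Therefore, summing over the $u\in\cP$ with $gu\in\cP$,
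\begin{align*}
\varphi(g\xi')-\varphi(g\xi)&=\sum2(R-|u|)\gamma_u,\\
\varphi(\xi')-\varphi(\xi)&\ge\sum2(R+1-|u|)\gamma_u .
\end{align*}
The first sum is positive, so one of its $\gamma_u$ is at least $1$, and the claim follows.

(3) The functions $\chi_u$ are nondecreasing and have positive coefficients in $\varphi$. Hence $\chi_u(\xi)=\chi_u(\xi')$ for all $u\in\cP$, and every prefix of $\xi$ that lies in $\cP$ is a prefix of $\xi'$. Suppose that the first $j$ letters of $\xi$ and $\xi'$ agree, where $0\le j<R$. Then the prefix of $\xi$ of length $j+1$ has period $\pi$. It therefore lies in $\cP$ and is a prefix of $\xi'$. Induction on $j$ completes the proof.
\end{proof}

We also need a weak form of the periodicity lemma of Fine and Wilf \cite{FW}.

\begin{lem}\label{lem:glue}
If $uu'$ has period $\pi\le\ell$, $u'u''$ has period $\pi'\le\ell$, and $|u'|\ge2\ell$, then $uu'u''$ has period $\pi$.
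\end{lem}

\begin{proof}
Write $uu'u''=z_1z_2\cdots$. Let $i>|uu'|$ and assume that $z_1\cdots z_{i-1}$ has period $\pi$. Since $i-\pi-\pi'>|u|$, we have $z_i=z_{i-\pi'}=z_{i-\pi'-\pi}=z_{i-\pi}$. Now use induction on $i$.
\end{proof}

\subsection{From words to walks}

Let $V$ be a finite set. An \emph{edge} is a triple $(v,g,v')$ with $v,v'\in V$ and $g$ a letter; it starts at $v$ and ends at $v'$. A \emph{walk} is a sequence of edges, each starting where the preceding one ends. Its \emph{label} is the word formed by the letters of its edges.

\begin{prop}\label{prop:graph}
For every word $w=w_1\cdots w_k\in\G_d$, $k\ge1$, there exist a set $V$ with
\[
|V|\le\frac k\ell+\frac{2k}{\ell^2}+50\,\ell^6d^\ell
\]
and a walk $e_t=(v_{t-1},w_t,v_t)$, $t=1,\ldots,k$, on $V$ with the following property. If a walk $(e_1',\ldots,e_k')\ne(e_1,\ldots,e_k)$ from $v_0$ to $v_k$ is a rearrangement of $(e_1,\ldots,e_k)$, then its label is larger than $w$.
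\end{prop}

\begin{proof}
Put $w_t=g_1$ for $t>k$, and let
\[
\varphi_t=\varphi(w_{t+1}w_{t+2}\cdots),\qquad 0\le t\le k .
\]

\emph{Step 1: periodic positions.} Call $t\in\{0,\ldots,k\}$ \emph{periodic} if $w_{t+1}\cdots w_{t+R}\in\cP$. A \emph{run} is a maximal interval of periodic positions. For a run $J=[t_1,t_2]$, repeated use of Lemma~\ref{lem:glue} shows that $w_{t_1+1}\cdots w_{t_2+R}$ has a period $\pi_J\le\ell$.

If $t<t'$ are periodic and $t'-t\le\ell^3$, then the two corresponding factors of length $R$ overlap in at least $2\ell$ letters. By Lemma~\ref{lem:glue}, all positions between $t$ and $t'$ are then periodic. Thus distinct runs are more than $\ell^3$ apart, and the number $\nu$ of runs satisfies $\nu\le k/\ell^3+1$.

\emph{Step 2: the vertices.} Define a counter by $c_0=0$ and, for $1\le t\le k$,
\[
c_t=\begin{cases}
c_{t-1}+1&\text{if $t$ is not periodic, and $\ell\mid t$ or $t-1$ is periodic},\\
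c_{t-1}&\text{otherwise}.
\end{cases}
\]
It is constant on each run, and $c_k\le k/\ell+\nu$. Put
\[
y_t=\varphi_t-c_t,\qquad
v_t=\begin{cases}
y_t&\text{if $t$ is not periodic},\\
(J,\ t\bmod\pi_J)&\text{if $t$ belongs to the run $J$},
\end{cases}
\]
and let $V=\{v_0,\ldots,v_k\}$, vertices of the two kinds being regarded as distinct. By \eqref{eq:range},
\[
|V|\le48\,\ell^6d^\ell+1+\frac k\ell+(\ell+1)\nu\le\frac k\ell+\frac{2k}{\ell^2}+50\,\ell^6d^\ell .
\]
We record two properties:
\begin{gather}
v_t=v_{t'}\ \Longrightarrow\ y_t=y_{t'},\label{eq:A}\\
v_t=v_{t'},\quad t<t',\quad t\text{ not periodic}\ \Longrightarrow\ c_t<c_{t'}.\label{eq:B}
\end{gather}
Property \eqref{eq:A} needs checking only for $t,t'$ in a run $J$ and congruent modulo $\pi_J$. Then $c_t=c_{t'}$, and $\varphi_t=\varphi_{t'}$ because $t$ and $t'$ are followed by the same $R$ letters.

In \eqref{eq:B}, $t'$ is not periodic either. Suppose that $c_t=c_{t'}$. Then there is no periodic position between $t$ and $t'$, since the counter increases immediately after a run. Hence $(t,t']$ contains no multiple of $\ell$, and $t'-t<\ell$. Also $\varphi_t=\varphi_{t'}$, since $y_t=y_{t'}$. By Lemma~\ref{lem:phi}(3), $t$ is periodic, a contradiction.

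\emph{Step 3: the first deviation.} Let $(e_1',\ldots,e_k')$ be as in the statement, and let $m$ be the least index with $e_m'\ne e_m$. Choose a permutation $\sigma$ with $e_i'=e_{\sigma(i)}$ for all $i$ and $\sigma(i)=i$ for $i<m$, and put $\sigma(0)=0$. Then $\sigma(m)>m$, $\sigma(i)\ge m$ for $i\ge m$, and
\begin{equation}\label{eq:walk}
v_{\sigma(i)-1}=v_{\sigma(i-1)}\quad(1\le i\le k),\qquad v_{\sigma(k)}=v_k .
\end{equation}
In particular, $v_{\sigma(m)-1}=v_{m-1}$.

We claim that $m-1$ is not periodic. Otherwise $m-1$ and $\sigma(m)-1$ lie in one run $J$ and are congruent modulo $\pi_J$. Then $m\in J$ as well. If $\sigma(m)\in J$, we get $e_{\sigma(m)}=e_m$, contrary to the choice of $m$. So $e_m'$ ends outside $V_J=\{v_t\colon t\in J\}$. The edge $e_m$ starts in $V_J$ and is used at the step $\sigma^{-1}(m)>m$. Hence for some $i>m$ the edge $e_{\sigma(i)}$ enters $V_J$ from outside. This forces $\sigma(i)=\min J<m$, which is impossible. The claim is proved, and \eqref{eq:B} gives
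\begin{equation}\label{eq:gain}
c_{\sigma(m)-1}>c_{m-1}.
\end{equation}

\emph{Step 4: comparison of the labels.} Put
\[
D_i=y_{\sigma(i)}+c_{m-1}-\varphi_i,\qquad m-1\le i\le k,
\]
so that $D_{m-1}=0$. By \eqref{eq:A} and \eqref{eq:walk}, for $m\le i\le k$,
\begin{equation}\label{eq:diff}
\varphi_{\sigma(i)-1}-\varphi_{i-1}=D_{i-1}+\bigl(c_{\sigma(i)-1}-c_{m-1}\bigr).
\end{equation}
Suppose that $D_{i-1}\ge i-m$, as is the case for $i=m$. Then the right-hand side of \eqref{eq:diff} is positive. For $i=m$ this is \eqref{eq:gain}. For $i>m$ we have $D_{i-1}\ge1$, and the second term is nonnegative because $\sigma(i)\ge m$. By Lemma~\ref{lem:phi}(1), $w_{\sigma(i)}\ge w_i$. If $w_{\sigma(i)}=w_i$, then Lemma~\ref{lem:phi}(2) and \eqref{eq:diff} give
\begin{align*}
D_i&=\bigl(\varphi_{\sigma(i)}-\varphi_i\bigr)-c_{\sigma(i)}+c_{m-1}\\
&\ge D_{i-1}+2-\bigl(c_{\sigma(i)}-c_{\sigma(i)-1}\bigr)\ge D_{i-1}+1\ge i+1-m,
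\end{align*}
and the argument can be repeated with $i+1$ in place of $i$.

Thus, at the first index where the label $w_{\sigma(1)}\cdots w_{\sigma(k)}$ differs from $w$, it has the larger letter. Such an index exists. Otherwise we would reach $D_k\ge1$, whereas \eqref{eq:A} and \eqref{eq:walk} give $D_k=c_{m-1}-c_k\le0$.
\end{proof}

\subsection{From walks to matrices}\label{subsec:pi-proof}

\begin{proof}[Proof of Theorem \ref{thm:pi}]
Let $p=\sum p_ux^u$ have degree $k$, and let $w$ be the largest word of length $k$ with $p_w\ne0$. Take $V$ and $e_1,\ldots,e_k$ from Proposition~\ref{prop:graph}. Introduce a commuting indeterminate $z_e$ for every edge $e$ on $V$, and let $X_j=[z_{(v,g_j,v')}]_{v,v'\in V}$.

The $(v_0,v_k)$ entry of $X^u$ is the sum of $z_{e_1'}\cdots z_{e'_{|u|}}$ over all walks from $v_0$ to $v_k$ with label $u$. So the coefficient of $z_{e_1}\cdots z_{e_k}$ in this entry of $p(X)$ is obtained by adding $p_u$, with $u$ the label, over those walks from $v_0$ to $v_k$ that rearrange $(e_1,\ldots,e_k)$. By Proposition~\ref{prop:graph} and the choice of $w$, the sum equals $p_w\ne0$. Since $\K$ is infinite, $p$ is not an identity for matrices of size $|V|$, nor for any larger size. This proves the first statement.

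For the upper bound in \eqref{eq:mu}, choose distinct words $u_1,\ldots,u_{2n}$ of length $\lceil\log_d2n\rceil$. The polynomial
\[
\sum_{\tau\in S_{2n}}\operatorname{sign}(\tau)\,x^{u_{\tau(1)}}\cdots x^{u_{\tau(2n)}}
\]
is nonzero, because its monomials are distinct. It vanishes on $n\times n$ matrices, because the standard polynomial of degree $2n$ does \cite{AL}.

For the lower bound, let $n$ be large, $\lambda=\log_dn$, and $\ell=\lfloor\lambda-7\log_d\lambda\rfloor$. Then $\ell^6d^\ell\le n/\lambda$. Inequality \eqref{eq:size} fails for $k=\mu_d(n)$, whence
\[
\mu_d(n)>\frac{\ell^2}{\ell+2}\Bigl(1-\frac{50}\lambda\Bigr)n\ge(\ell-2)\Bigl(1-\frac{50}\lambda\Bigr)n\ge(\ell-52)\,n .\qedhere
\]
\end{proof}

\section{NC polynomials vs.\ locally polynomial nc functions}\label{sec:poly}

\begin{thm}\label{thm:poly}
Let $\cN$ be a vector space over $\K$, and let $f\colon(\K^d)_\nc\to\cN_\nc$ be a locally polynomial nc function. Assume that $L_{n+1}<\mu_d(n)$ for all sufficiently large $n$; this holds, in particular, if
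\begin{equation}\label{eq:polygrowth}
\limsup_{n\to\infty}\frac{L_n}{n\log_dn}<1 .
\end{equation}
Then $f$ is a nc polynomial with coefficients in $\cN$.
\end{thm}

\begin{proof}
By \cite[Theorem 6.4]{KVV}, $f=\sum_{j\ge0}f_j$, where $f_j$ is a homogeneous nc polynomial of degree $j$ with coefficients in $\cN$ that vanishes on $n\times n$ matrices whenever $j>L_n$. Let $L_{n+1}<\mu_d(n)$ for $n\ge n_0$, and suppose that $f_j\ne0$ for some $j>L_{n_0}$. Then $f_j$ vanishes in size $n_0$.

If $f_j$ vanishes in a size $n\ge n_0$, then a suitable linear functional on $\cN$ turns $f_j$ into a nonzero scalar identity. So $j\ge\mu_d(n)>L_{n+1}$, and $f_j$ vanishes in size $n+1$. By induction, $j\ge\mu_d(n)$ for all $n$, contrary to \eqref{eq:mu}. Hence only finitely many $f_j$ are nonzero. The sufficiency of \eqref{eq:polygrowth} follows from \eqref{eq:mu}.
\end{proof}

The strict inequality $L_{n+1}<\mu_d(n)$ cannot be weakened at all.

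\begin{ex}\label{ex:sharp}
We apply the construction of \cite[Example 6.3]{KVV} to identities of least degree. Choose $n_1<n_2<\cdots$ so that the numbers $\mu_d(n_i)$ increase strictly. Let $p_i$ be a nonzero homogeneous identity of degree $\mu_d(n_i)$ for matrices of size $n_i$. (Over an infinite field, homogeneous components of identities are identities.) The sum $f=\sum_ip_i$ has finitely many nonzero terms in each size and defines a locally polynomial nc function. In size $n+1$ only the terms with $n_i\le n$ survive, so
\[
L_{n+1}\le\mu_d(n)\le2n\lceil\log_d2n\rceil .
\]
Each $p_i$ is nonzero in some size. Hence the degrees $L_n$ are unbounded, and $f$ is not a nc polynomial.
\end{ex}

Theorem~\ref{thm:poly} also yields a Liouville theorem, in which neither the constants nor the exponents are uniform in the matrix size.

\begin{cor}\label{cor:liouville}
Let $f\colon(\mathbb C^d)_\nc\to\mathbb C_\nc$ be a nc function such that
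\[
\|f(X)\|\le C_n\Bigl(1+\max_j\|X_j\|\Bigr)^{\kappa_n},\qquad X\in(\mathbb C^{n\times n})^d,\ n\in\mathbb N,
\]
where $C_n,\kappa_n\ge0$ and $\limsup\kappa_n/(n\log_dn)<1$. Then $f$ is a nc polynomial.
\end{cor}

\begin{proof}
The function $f$ is locally bounded, hence analytic in each size \cite[Theorem 7.4]{KVV}. By the Cauchy estimates it is locally polynomial with $L_n\le\kappa_n$, and Theorem~\ref{thm:poly} applies.
\end{proof}

\section{NC rational functions vs.\ locally rational nc functions}\label{sec:rat}

\begin{thm}\label{thm:rat}
Let $f$ be a locally rational nc function on an open nc set $\Omega\subseteq(\K^d)_\nc$, and let $\Omega_s\ne\emptyset$. The following are equivalent:
\begin{enumerate}
\item $f$ is a nc rational function;
\item $L_n=O(n)$;
\item $L_n=o(n\log n)$;
\item $\displaystyle\limsup_{n\to\infty}\frac{L_n}{n\log n}<\frac1{2s\log(ds^2)}$.
\end{enumerate}
\end{thm}

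\begin{rem}\label{rem:sharp}
One cannot replace $o$ by $O$ in (3). If the function in Example~\ref{ex:sharp} were a nc rational function, it would satisfy (2), and so it would be a nc polynomial by Theorem~\ref{thm:poly}. We do not claim that the constant in (4) is optimal.
\end{rem}

The proof of Theorem~\ref{thm:rat} is given in Section~\ref{subsec:descent}.

\subsection{Backward shifts}\label{subsec:shifts}

An open nc set is right admissible in the sense of \cite{KVV}: if $Y\in\Omega_s$, $X\in\Omega_n$, and $Z\in(\K^{s\times n})^d$, then $\left[\begin{smallmatrix}Y&tZ\\0&X\end{smallmatrix}\right]\in\Omega$ for some, and in fact for infinitely many, $t\ne0$. We use the following facts from \cite[Propositions 2.2, 2.4, 2.6, 2.15 and Theorem 2.11]{KVV}. For a nc function $h\colon\Omega\to\K_\nc$ there are linear mappings $\Delta_Rh(Y,X)\colon(\K^{s\times n})^d\to\K^{s\times n}$ such that
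\begin{equation}\label{eq:uptr}
h\left(\begin{bmatrix}Y&Z\\0&X\end{bmatrix}\right)=\begin{bmatrix}h(Y)&\Delta_Rh(Y,X)(Z)\\0&h(X)\end{bmatrix}
\end{equation}
whenever the argument lies in $\Omega$. They satisfy
\begin{gather}
Sh(X)-h(Y)S=\Delta_Rh(Y,X)(SX-YS),\qquad S\in\K^{s\times n},\label{eq:findif}\\
\Delta_Rh(Y,X)(Z)\,T=\Delta_Rh(Y,\widetilde X)(ZT)\quad\text{if }\widetilde X\in\Omega,\ XT=T\widetilde X.\label{eq:intertw}
\end{gather}
From now on, $e_a$ denotes a standard basis column of $\K^s$, and $E_{ab}=e_ae_b^\top$.

\begin{lem}\label{lem:shift}
Fix $Y\in\Omega_s$. There are unique linear operators $\partial_{jab}$ on $\cR(\Omega)$, where $1\le j\le d$ and $1\le a,b\le s$, such that
\begin{equation}\label{eq:shift}
\Delta_Rh(Y,X)(Z)=\sum_{j,a,b}E_{ab}\,Z_j\,(\partial_{jab}h)(X).
\end{equation}
\end{lem}

\begin{proof}
Every linear mapping $(\K^{s\times n})^d\to\K^{s\times n}$ can be written in exactly one way as $Z\mapsto\sum E_{ab}Z_jC_{jab}$ with $C_{jab}\in\K^{n\times n}$. This defines $(\partial_{jab}h)(X)$, linearly in $h$. By \eqref{eq:intertw}, $\partial_{jab}h$ is a nc function.

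Let $h=P/q$ on $\Omega_{s+n}$, and put $T_t=\left[\begin{smallmatrix}Y&tZ\\0&X\end{smallmatrix}\right]$. By \eqref{eq:uptr}, the upper right block of $P(T_t)$ equals $t\,q(T_t)\,\Delta_Rh(Y,X)(Z)$ for infinitely many $t$, hence for all $t$. Comparing the coefficients of $t$, we see that $q(Y\oplus X)\,\Delta_Rh(Y,X)(Z)$ is a polynomial in the entries of $X$ and $Z$. Since $q(Y\oplus X)\ne0$ for $X\in\Omega_n$, the function $\partial_{jab}h$ is locally rational.
\end{proof}

Consider the case $s=1$, $Y=0$, and write $\partial_j=\partial_{j11}$. For $w=g_{j_1}\cdots g_{j_k}$ put $\partial_w=\partial_{j_k}\cdots\partial_{j_1}$ and $h_w=(\partial_wh)(0)\in\K$. Formula \eqref{eq:findif} becomes $h(X)=h(0)I+\sum_jX_j(\partial_jh)(X)$. Its iteration is a form of the Taylor--Taylor formula of \cite[Chapter 4]{KVV}:
\[
h(X)=\sum_{|w|<k}h_wX^w+\sum_{|w|=k}X^w(\partial_wh)(X).
\]
In each size, all the terms are rational mappings that are regular at $0$. Therefore the expansion of $P_n/q_n$ as a formal power series in the entries of $X$ is $\sum_wh_wX^w$. In particular, $h\in\cR(\Omega)$ is determined by its coefficients $h_w$. Since $(\partial_uh)_v=h_{uv}$, we obtain
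\begin{equation}\label{eq:rank}
\dim\operatorname{span}\{\partial_uh\colon u\in\G_d\}=\operatorname{rank}\,[h_{uv}]_{u,v\in\G_d}.
\end{equation}
The matrix on the right is the \emph{Hankel matrix} of the series $\sum h_wx^w$.

\subsection{From degree bounds to Hankel matrices of finite rank}

A tuple of matrices is called \emph{generic} if its entries are independent commuting indeterminates. A nc formal power series can be evaluated on a generic tuple, giving a matrix of commutative formal power series.

\begin{prop}\label{prop:hankel}
Let $F=\sum_{w\in\G_d}F_wx^w$ be a formal power series over $\K$. Suppose that for every $n$ and a generic $d$-tuple $X$ of $n\times n$ matrices,
\[
q_n(X)F(X)=P_n(X),\qquad q_n(0)\ne0,
\]
where $q_n$ and the entries of $P_n$ are polynomials of degree at most $L_n\in\mathbb Z_{\ge0}$. If $L_{2n}<\mu_d(n-1)$ for all sufficiently large $n$, then $[F_{uv}]_{u,v\in\G_d}$ has finite rank.
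\end{prop}

\begin{proof}
Fix $n$, let $X,Y$ be independent generic $d$-tuples of $n\times n$ matrices, and put
\[
G_j(X,Y)=\sum_{u,v\in\G_d}F_{ug_jv}\,X^u\otimes Y^v,\qquad j=1,\ldots,d .
\]

\emph{Step 1: the denominator splits.} We claim that there are polynomials $a(X)$ and $b(Y)$, with nonzero constant terms, such that all entries of $a(X)b(Y)G_j(X,Y)$, $j=1,\ldots,d$, are polynomials of degree at most $L_{2n}$.

For $r\in\mathbb N$, take independent generic $d$-tuples $X^{(\alpha)}$, $Y^{(\beta)}$, $Z^{(\alpha\beta)}$ of $n\times n$ matrices, $1\le\alpha,\beta\le r$, and form the $d$-tuple
\[
T=\begin{bmatrix}\bigoplus_\alpha X^{(\alpha)}&[Z^{(\alpha\beta)}]_{\alpha,\beta}\\[2pt]0&\bigoplus_\beta Y^{(\beta)}\end{bmatrix}
\]
of size $2nr$. The $(\alpha,\beta)$ block in the upper right corner of $F(T)$ is
\[
\sum_{j=1}^d\sum_{u,v}F_{ug_jv}\,(X^{(\alpha)})^u\,Z_j^{(\alpha\beta)}\,(Y^{(\beta)})^v .
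\]
It is linear in the entries of $Z^{(\alpha\beta)}$, and their coefficients are exactly the entries of the matrices $G_j(X^{(\alpha)},Y^{(\beta)})$. Let $Q_r$ be obtained from $q_{2nr}(T)$ by setting all $Z^{(\alpha\beta)}$ equal to $0$. Then $Q_r(0)\ne0$ and $\deg Q_r\le L_{2nr}$. Compare the terms of degree one in the $Z$-variables in $q_{2nr}(T)F(T)=P_{2nr}(T)$. It follows that all entries of
\begin{equation}\label{eq:Qr}
Q_r\cdot G_j(X^{(\alpha)},Y^{(\beta)})
\end{equation}
are polynomials of degree at most $L_{2nr}$.

For $r=1$ this shows that the entries of $G_1,\ldots,G_d$ are rational functions, and that their least common denominator $\theta(X,Y)$ divides $Q_1$. Hence $\theta(0,0)\ne0$, and the entries of $\theta G_j$ are polynomials of degree at most $L_{2n}$. For general $r$, the polynomiality of \eqref{eq:Qr} shows that $\theta(X^{(\alpha)},Y^{(\beta)})$ divides $Q_r$ for all $\alpha,\beta$.

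Suppose that an irreducible factor $\eta$ of $\theta$ involves both an entry of $X$ and an entry of $Y$. The $r^2$ irreducible polynomials $\eta(X^{(\alpha)},Y^{(\beta)})$ involve pairwise different sets of variables, so their product divides $Q_r$. By the hypothesis and \eqref{eq:mu},
\[
r^2\le\deg Q_r\le L_{2nr}=O(r\log r)\qquad(r\to\infty),
\]
which is absurd. Thus $\theta(X,Y)=a(X)b(Y)$, as claimed.

\emph{Step 2: the rank is constant on an interval.} Let $\rho_k$ be the rank of the matrix $[F_{ug_jv}]$ whose rows are indexed by the words $u$ with $|u|\le k$, and whose columns are indexed by the pairs $(j,v)$ with $|v|\le k$. We claim that
\begin{equation}\label{eq:plateau}
\rho_k\text{ is independent of }k\text{ in the range }L_{2n}\le k<\mu_d(n).
\end{equation}
Let $\mathcal A_k$ be the space of $n\times n$ matrices of power series in the entries of $X$, modulo terms of degree greater than $k$. Define $\mathcal B_k$ in the same way for $Y$. The tuple $G=(G_1,\ldots,G_d)$ determines a tensor $G^{[k]}\in\mathcal A_k\otimes_\K\mathcal B_k^{\,d}$. By the rank of a tensor we mean the least number of elementary tensors with that sum.

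If $k<\mu_d(n)$, then the matrices $X^u$, $|u|\le k$, are linearly independent over $\K$ in $\mathcal A_k$, since a linear dependence would be an identity of degree at most $k$. The same holds for the matrices $Y^v$ in $\mathcal B_k$. So $G^{[k]}$ has rank $\rho_k$.

Multiplication by $a$ is an invertible operator on $\mathcal A_k$, and multiplication by $b$ is an invertible operator on $\mathcal B_k^{\,d}$. So $G^{[k]}$ has the same rank as $(abG)^{[k]}$. If $k\ge L_{2n}$, then by Step 1 the truncation removes nothing from $abG$, and this rank does not depend on $k$. This proves \eqref{eq:plateau}.

\emph{Step 3: the intervals overlap.} Given a large $k$, let $n$ be the least integer with $\mu_d(n)>k+1$. Then $n$ is large too, and
\[
L_{2n}<\mu_d(n-1)\le k+1<\mu_d(n).
\]
By \eqref{eq:plateau}, $\rho_k=\rho_{k+1}$. Thus the ranks $\rho_k$ are bounded, and the infinite matrix $[F_{ug_jv}]$ has finite rank. It is the Hankel matrix of $F$ without the column of the empty word.
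\end{proof}

\subsection{From Hankel matrices to nc rational functions}\label{subsec:descent}

We first transfer Proposition~\ref{prop:hankel} to a matrix center.

\begin{prop}\label{prop:findim}
Let $Y\in\Omega_s$, and let $f\in\cR(\Omega)$ satisfy condition (4) of Theorem~\ref{thm:rat}. Then $f$ belongs to a finite-dimensional subspace of $\cR(\Omega)$ that is invariant under all the operators $\partial_{jab}$.
\end{prop}

\begin{proof}
We use the convention $A\otimes B=[A_{ik}B]$. For a $ds^2$-tuple $W=(W_{jbc})$ of $m\times m$ matrices, define a $d$-tuple $\Gamma(W)$ of $sm\times sm$ matrices by
\[
\Gamma(W)_j=I_m\otimes Y_j+\sum_{b,c}W_{jbc}\otimes E_{bc}.
\]
For each $m$, $\Gamma$ is an affine bijection. It preserves direct sums, and if $S$ intertwines $W$ and $W'$, then $S\otimes I_s$ intertwines $\Gamma(W)$ and $\Gamma(W')$. Hence $\widehat\Omega=\Gamma^{-1}(\Omega)$ is an open nc set in $ds^2$ variables that contains the scalar point $0$. For $h\in\cR(\Omega)$, the formula
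\[
h(\Gamma(W))=\sum_{a,a'}h^{aa'}(W)\otimes E_{aa'}
\]
defines functions $h^{aa'}\in\cR(\widehat\Omega)$ with $L_m(h^{aa'})\le L_{sm}(h)$. They determine $h$ in all sizes divisible by $s$, and hence, by taking direct sums, in all sizes.

Let $\widehat\partial_{jbc}$ be the backward shift on $\cR(\widehat\Omega)$ at the center $0$ that corresponds to the variable $W_{jbc}$. For a tuple $U$ of $1\times m$ matrices,
\[
\Gamma\left(\begin{bmatrix}0&U\\0&W\end{bmatrix}\right)=\begin{bmatrix}Y&Z\\0&\Gamma(W)\end{bmatrix},\qquad Z_j=\sum_{b,c}U_{jbc}\otimes E_{bc}.
\]
Let $W\in\widehat\Omega_m$. After scaling $U$ we may apply $h$ and compute the upper right block in two ways, using \eqref{eq:uptr} and \eqref{eq:shift} on $\widehat\Omega$ and on $\Omega$. We get
\[
\sum U_{jbc}\,(\widehat\partial_{jbc}h^{aa'})(W)\otimes E_{aa'}=\sum U_{jbc}\,(\partial_{jab}h)^{ca'}(W)\otimes E_{aa'},
\]
where both sums are over $j,a,a',b,c$. Since $U$ is arbitrary,
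\begin{equation}\label{eq:compat}
(\partial_{jab}h)^{ca'}=\widehat\partial_{jbc}\,h^{aa'}.
\end{equation}

By condition (4), there is $\epsilon>0$ such that $L_{2sm}(f)\le(1-\epsilon)\,m\log_{ds^2}(2sm)$ for large $m$. By \eqref{eq:mu} with $ds^2$ in place of $d$, this is less than $\mu_{ds^2}(m-1)$ for large $m$. So Proposition~\ref{prop:hankel} applies to the power series of each $f^{aa'}$. By \eqref{eq:rank}, the functions $f^{aa'}$ lie in a finite-dimensional subspace $\mathcal W\subseteq\cR(\widehat\Omega)$ that is invariant under all $\widehat\partial_{jbc}$. The space
\[
\{h\in\cR(\Omega)\colon h^{aa'}\in\mathcal W\text{ for all }a,a'\}
\]
contains $f$ and has dimension at most $s^2\dim\mathcal W$. By \eqref{eq:compat}, it is invariant under all $\partial_{jab}$.
\end{proof}

\begin{prop}\label{prop:descent}
Let $Y\in\Omega_s$, and let $\mathcal V\ne0$ be a finite-dimensional subspace of $\cR(\Omega)$ that is invariant under all $\partial_{jab}$. Then every $f\in\mathcal V$ is a nc rational function.
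\end{prop}

\begin{proof}
Choose a basis $h_1,\ldots,h_N$ of $\mathcal V$, and write $\partial_{jab}h_i=\sum_kA^{jab}_{ik}h_k$ with $A^{jab}_{ik}\in\K$. Define a $Ns^2\times N$ matrix $\Lambda$ of nc polynomials by
\[
\Lambda_{(i,a,c),k}=\delta_{ac}\delta_{ik}-\sum_{j,b}A^{jab}_{ik}\bigl(\delta_{bc}\,x_j-(Y_j)_{bc}\bigr).
\]
Apply \eqref{eq:findif} and \eqref{eq:shift} to $h_i$ with $S=e_cz$, where $z$ is an arbitrary row of length $n$, and take the $a$-th row. The result is
\begin{equation}\label{eq:system}
\sum_k\Lambda_{(i,a,c),k}(X)\,h_k(X)=h_i(Y)_{ac}\,I_n,\qquad X\in\Omega_n .
\end{equation}
Next, $\sum_ce_c^\top\bigl(\delta_{bc}Y_j-(Y_j)_{bc}I_s\bigr)=0$, and therefore
\[
\sum_ce_c^\top\Lambda_{(i,a,c),k}(Y)=\delta_{ik}\,e_a^\top .
\]
This exhibits a left inverse of the block matrix $\Lambda(Y)$. So the points $X$ at which $\Lambda(X)$ is injective form a nonempty Zariski open nc set.

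We claim that the columns of $\Lambda$ are right linearly independent over the free skew field. Otherwise $\Lambda\mathbf r=0$ for a column $\mathbf r$ of nc rational functions, one of whose entries may be taken to be $1$. Choose expressions for the entries of $\mathbf r$ and a point $X$ in their common domain at which $\Lambda(X)$ is injective. Then $\Lambda(X)\mathbf r(X)=0$ and $\mathbf r(X)\ne0$, a contradiction.

Consequently, $\Lambda$ has a left inverse $M$ over the free skew field. Choose expressions for the entries of $M$, and let $\Omega'$ be their common domain. Multiplying \eqref{eq:system} by $M(X)$, we see that on $\Omega\cap\Omega'$ the function $f$ equals a fixed linear combination $r_0$ of these expressions.

Finally, let $r$ be any expression equivalent to $r_0$, and let $X\in\Omega_n\cap\dom r$. Choose $m$ with $\Omega'_{nm}\ne\emptyset$. In size $nm$, both $f$ and $r$ are rational mappings that are regular at $\bigoplus_{\alpha=1}^mX$, and they agree on the Zariski dense set $\Omega_{nm}\cap\Omega'\cap\dom r$. So they agree at $\bigoplus_{\alpha=1}^mX$, and $f(X)=r(X)$.
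\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rat}]
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are obvious, and (4)$\Rightarrow$(1) follows from Propositions~\ref{prop:findim} and~\ref{prop:descent}.

For (1)$\Rightarrow$(2) we recall the usual linearization; see, e.g., \cite{CR}. Every nc rational expression $r$ can be written on $\dom r$ as $u\Lambda^{-1}v$. Here $u$ is a scalar row, $v$ is a scalar column, and $\Lambda$ is a square matrix of nc polynomials of degree at most one that is invertible on $\dom r$. Indeed, this is clear for constants, and variables, sums, products, and inverses are handled by the matrices
\[
\begin{bmatrix}1&-x_j\\0&1\end{bmatrix},\qquad
\begin{bmatrix}\Lambda_1&0\\0&\Lambda_2\end{bmatrix},\qquad
\begin{bmatrix}\Lambda_1&-v_1u_2\\0&\Lambda_2\end{bmatrix},\qquad
\begin{bmatrix}\Lambda_1&v_1\\u_1&0\end{bmatrix},
\]
respectively. Let $r$ represent $f$, let $N$ be the size of $\Lambda$, and let $\dom r$ contain a point of size $m$. If $\Omega_n\ne\emptyset$, then $f=r$ on a Zariski dense set in size $nm$, and Cramer's rule gives $L_{nm}\le Nnm$. Since $f(X)$ is a diagonal block of $f(\bigoplus_{\alpha=1}^mX)$, we conclude that $L_n\le L_{nm}\le Nmn$.
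\end{proof}

The growth condition is not made redundant by uniform convergence of the power series.

\begin{ex}\label{ex:stein}
Let $\K=\mathbb C$, $d=2$, $\Omega=\{X\colon\|X_1\|<1\}$, and $f(X)=\sum_{k\ge0}X_1^kX_2X_1^k$. The entries of $f(X)$ form the unique solution of the $n^2$ linear equations $f-X_1fX_1=X_2$. So $f$ is locally rational with $L_n\le2n^2$. Its Hankel matrix has infinite rank, since the rows $g_1^i$ and the columns $g_2g_1^k$ form an infinite identity submatrix. By Proposition~\ref{prop:hankel}, $L_n\ne O(n)$, and hence $f$ is not a nc rational function.
\end{ex}

\section*{Earlier work on polynomiality, rationality, and identities}

The starting point of this paper is \cite[Chapter 6]{KVV}. Klep and \v Spenko \cite[Section 3.1]{KS} gave an invariant-theoretic proof of the bounded degree theorem and extended it to nc functions with involution, still assuming bounded degrees. The classical bound $\mu_d(n)\ge2n$, used as in the proof of Theorem~\ref{thm:poly}, would allow only $L_{n+1}<2n$. We know of no earlier result that allows superlinear growth, and of no earlier characterization of nc rational functions by their degrees in the matrix entries, even under the assumption $L_n=O(n)$.

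The upper bound in \eqref{eq:mu} combines the Amitsur--Levitzki theorem \cite{AL} with the standard encoding of many variables by words in few variables. Reading matrix identities as statements about Eulerian walks is familiar from Swan's proof of that theorem \cite{Sw}. Arvind, Mukhopadhyay, and Srinivasan \cite{AMS} isolate a monomial by an automaton and obtain a linear lower bound on the degree of an identity. Arvind, Mukhopadhyay, and Raja \cite{AMR} show that a polynomial with $t$ monomials is not an identity in size $\log_2t+1$. As $t$ can be exponential in the degree, this too gives only a linear bound. Working with a lexicographically extreme word and treating its periodic factors separately is in the spirit of Shirshov's height theorem \cite{Sh}. To our knowledge, the construction in Proposition~\ref{prop:graph} and the superlinear lower bound for $\mu_d(n)$ are new.

The equivalence between rationality of a nc power series and finiteness of its Hankel rank is due to Sch\"utzenberger and Fliess \cite{Sc,Fl}. For backward shifts and their relation to the difference-differential calculus, see \cite{KVV12}. The passage from a matrix center to $ds^2$ variables in Proposition~\ref{prop:findim} is the matrix reduction construction, which was used in this context in \cite{KS} and by Vol\v ci\v c \cite{Vo}. Porat and Vinnikov \cite{PV} proved that a minimal realization around a matrix center that satisfies their linearized lost-abbey conditions comes from a nc rational function, and they announced a corresponding Kronecker--Fliess theorem. Proposition~\ref{prop:descent} is a statement of the same kind; we include a direct proof for completeness and claim no priority for it. These results take a finite realization or a finite Hankel rank as a hypothesis. The step added here, Proposition~\ref{prop:hankel}, derives finite rank from the degrees alone.

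\begin{thebibliography}{99}

\bibitem{Am} S.~A. Amitsur. Rational identities and applications to algebra and geometry. \emph{J. Algebra} 3 (1966), 304--359.

\bibitem{AL} S.~A. Amitsur and J. Levitzki. Minimal identities for algebras. \emph{Proc. Amer. Math. Soc.} 1 (1950), 449--463.

\bibitem{AMR} V. Arvind, P. Mukhopadhyay, and S. Raja. Randomized polynomial time identity testing for noncommutative circuits. arXiv:1606.00596.

\bibitem{AMS} V. Arvind, P. Mukhopadhyay, and S. Srinivasan. New results on noncommutative and commutative polynomial identity testing. arXiv:0801.0514.

\bibitem{CR} P.~M. Cohn and C. Reutenauer. On the construction of the free field. \emph{Internat. J. Algebra Comput.} 9 (1999), 307--323.

\bibitem{FW} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.} 16 (1965), 109--114.

\bibitem{Fl} M. Fliess. Matrices de Hankel. \emph{J. Math. Pures Appl.} 53 (1974), 197--222.

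\bibitem{KVV12} D.~S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov. Noncommutative rational functions, their difference-differential calculus and realizations. \emph{Multidimens. Syst. Signal Process.} 23 (2012), 49--77.

\bibitem{KVV} D.~S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov. \emph{Foundations of Free Noncommutative Function Theory.} Math. Surveys Monogr. 199, Amer. Math. Soc., Providence, RI, 2014. arXiv:1212.6345.

\bibitem{KS} I. Klep and \v S. \v Spenko. Free function theory through matrix invariants. \emph{Canad. J. Math.} 69 (2017), 408--433. arXiv:1407.7551.

\bibitem{PV} M. Porat and V. Vinnikov. Realizations of non-commutative rational functions around a matrix centre, II: The lost-abbey conditions. \emph{Integral Equations Operator Theory} 95 (2023), Paper No.~1. arXiv:2009.08527.

\bibitem{Sc} M.~P. Sch\"utzenberger. On the definition of a family of automata. \emph{Information and Control} 4 (1961), 245--270.

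\bibitem{Sh} A.~I. Shirshov. On rings with identity relations. \emph{Mat. Sb.} 43(85) (1957), 277--283 (Russian).

\bibitem{Sw} R.~G. Swan. An application of graph theory to algebra. \emph{Proc. Amer. Math. Soc.} 14 (1963), 367--373.

\bibitem{T} J.~L. Taylor. Functions of several noncommuting variables. \emph{Bull. Amer. Math. Soc.} 79 (1973), 1--34.

\bibitem{Vo} J. Vol\v ci\v c. Matrix coefficient realization theory of noncommutative rational functions. \emph{J. Algebra} 499 (2018), 397--437. arXiv:1505.07472.

\end{thebibliography}
\end{document}
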